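\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}

\title{Monochromatic even cycles in $2$-edge-colored\\ multipartite graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Kostochka, Lavrov and Liu determined, for large $n$, which complete multipartite graphs
contain a monochromatic cycle $C_{2n}$ under every $2$-edge-coloring. Their proof combines the
Regularity Lemma, a stability theorem for connected matchings, and a long analysis of near-extremal
colorings. We give a short self-contained proof by induction on the length of the cycle. It uses
neither regularity nor connected matchings. The same argument recovers their theorems on cycles of
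length at least $2n$ and on the paths $P_{2n}$ and $P_{2n+1}$.
\\
\\
{\small{\em Mathematics Subject Classification}: 05C38, 05C55.}\\
{\small{\em Key words and phrases}: Ramsey number, multipartite graphs, paths and cycles.}
\end{abstract}

\section{Introduction}

The path and the cycle on $k$ vertices are written $P_k$ and $C_k$, and $C_{\ge k}$ stands for any
cycle on $k$ or more vertices. The relation $G\mapsto(H,H)$ means that each red/blue coloring of
$E(G)$ contains a monochromatic copy of $H$.

For complete host graphs $G$, this relation was settled for paths by Gerencs\'er and
Gy\'arf\'as~\cite{GG}, and for cycles by Rosta~\cite{R} and by Faudree and Schelp~\cite{FS1}; a
simpler treatment of cycles is due to K\'arolyi and Rosta~\cite{KR}. In particular,
$K_{3n-1}\mapsto(C_{2n},C_{2n})$ for $n\ge3$. For complete bipartite hosts, paths were handled by
Gy\'arf\'as and Lehel~\cite{GL} and by Faudree and Schelp~\cite{FS2}, long cycles by DeBiasio and
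Krueger~\cite{DK}, and cycles of given length by Yan and Peng~\cite{YP}. For tripartite hosts,
Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi posed the following conjecture and proved its
asymptotic form.

\begin{conj}[\cite{GRSS}]\label{conj}
$K_{n,n,n}\mapsto(P_{2n+1},P_{2n+1})$ for all $n\ge1$.
\end{conj}

Balogh, Kostochka, Lavrov and Liu~\cite{BKLL} confirmed it for large $n$. Their main theorem
characterizes the complete multipartite graphs $G$ with $G\mapsto(C_{2n},C_{2n})$. Its proof takes up
most of a 46-page paper. It relies on the Regularity Lemma, on the connected matching method of
\L uczak~\cite{L}, and on a stability theorem proved in the separate paper~\cite{BKLL2}. As remarked
in~\cite{BKLL2}, a later method of Letzter~\cite{Le} could shorten some of the arguments on
matchings. We know of no other proof of the characterization.

The purpose of this paper is to give an elementary one. We show that a monochromatic $C_{2n-2}$
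forces a monochromatic $C_{2n}$. If a red $C_{2n-2}$ cannot be lengthened by two, then counting
shows that at least $n-o(n)$ of its vertices send almost no red edges off the cycle. This yields a
dense blue bipartite graph with sides of size about $n$, which we call a frame. A frame can be
completed to a $C_{2n}$ unless one of its sides has too few neighbors, and such a side belongs to a
new frame of the other color. Repeating this step a few times leads to one specific configuration,
which is easy to analyze.

Several ingredients are borrowed. Rerouting a cycle through outside vertices is classical in this
subject~\cite{R,FS1,KR}. The closest earlier method is that of Yan and Peng~\cite{YP}, who also
start from a $C_{2n-2}$ given by induction, and who glue paths from two complete bipartite graphs as
in our Lemma~\ref{two}. From~\cite{BKLL} we take the idea of merging small parts, the classification
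of vertices in Lemma~\ref{links}(a) (their Section~6.2), and the use of Theorem~\ref{main} as the
route to Theorem~\ref{others}. Everything we borrow is proved again here.

Section~\ref{results} recalls the extremal examples and states the theorems, and Section~\ref{tools}
collects the tools. The theorem on $C_{2n}$ is proved in Sections~\ref{setup}--\ref{completion}.
Section~\ref{last} treats $C_{\ge2n}$, $P_{2n}$ and $P_{2n+1}$.

\section{Examples and results}\label{results}

Consider $K_{n_1,\dots,n_s}$ with $s\ge2$ and $n_1\ge\dots\ge n_s\ge1$, and put $N=n_1+\dots+n_s$.
The following examples from~\cite{BKLL} explain the hypotheses. They are not used in the proofs.

\subsection{Examples with too few vertices}

Divide $3n-2$ vertices into sets of sizes $2n-1$ and $n-1$, and use red between the sets and blue
inside them. No monochromatic $P_{2n}$ appears, so one needs
\begin{equation}\label{c1}
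N\ge3n-1.
\end{equation}
If only $2n-2$ vertices lie outside the largest part, then each color can be given a vertex cover of
size $n-1$. So one also needs
\begin{equation}\label{c2}
N-n_1\ge2n-1.
\end{equation}

\subsection{Examples that are nearly bipartite}

Color $K_{2n-2,2n-2}$ so that each color forms two disjoint copies of $K_{n-1,n-1}$. Adding a vertex
joined to this graph in red and another joined to it in blue creates no monochromatic $C_{2n}$. This
coloring and a variant on $K_{2n-1,2n-3,1,1}$ lead to the condition
\begin{equation}\label{c3}
\text{if } N-n_1-n_2\le2,\ \text{ then } N\ge4n-1.
\end{equation}

\subsection{Results}

We reprove the main theorem of~\cite{BKLL}. The threshold on $n$ does not depend on $s$, and we do
not estimate it.

\begin{theorem}[\cite{BKLL}]\label{main}
If $n$ is sufficiently large and \eqref{c1}, \eqref{c2} and \eqref{c3} hold, then
$K_{n_1,\dots,n_s}\mapsto(C_{2n},C_{2n})$.
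\end{theorem}

The other three theorems of~\cite{BKLL} need little extra work. The last of them contains
Conjecture~\ref{conj} for large $n$.

\begin{theorem}[\cite{BKLL}]\label{others}
If $n$ is sufficiently large and \eqref{c1} and \eqref{c2} hold, then each $2$-edge-coloring of
$K_{n_1,\dots,n_s}$ contains
\begin{enumerate}
\item[(a)] a monochromatic $P_{2n}$;
\item[(b)] a monochromatic $C_{\ge2n}$, provided that $n_1\ge2n-1$ when $N-n_1-n_2\le2$, and that
$N+n_1\ge6n-2$ when $N-n_1-n_2\le1$;
\item[(c)] a monochromatic $P_{2n+1}$, provided that $N\ge3n$, and that $n_1\ge2n+1$ when $s=2$.
\end{enumerate}
\end{theorem}

\section{Tools}\label{tools}

\subsection{Critical sequences and notation}

\begin{defn}
A \emph{critical sequence} consists of one $2$-edge-colored complete multipartite graph $G$ for each
of infinitely many $n$, such that $G$ has at most five parts and at most $10n$ vertices, satisfies
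\eqref{c1} and \eqref{c2}, and contains a monochromatic $C_{2n-2}$ but no monochromatic $C_{2n}$.
\end{defn}

Except for Lemma~\ref{closure}, all our lemmas are about a critical sequence. The vertex set is $V$
and the parts, possibly empty and listed in any order, are $V_1,\dots,V_5$. Vertices and sets depend
on $n$. Whenever we introduce a bounded quantity, or a choice among boundedly many options, we pass
to a subsequence on which it converges. This happens finitely often, and all conclusions are claimed
for a subsequence. An estimate stated for the vertices of a set is uniform over that set. Every
definition and statement is also used with the colors exchanged.

Put $\mu(S)=\lim|S|/n$. The set $S$ is \emph{large} if $\mu(S)>0$. We write $S\approx S'$ if $S$ and
$S'$ differ in $o(n)$ vertices, and \emph{almost all} means all but $o(n)$. Let $e_r(P,Q)$ and
$e_b(P,Q)$ count the pairs in $P\times Q$ that are red and blue edges, respectively. Here $P$ and
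$Q$ may overlap.
\begin{itemize}
\item A vertex is \emph{red-attached} to $Q$ if it has $\Omega(n)$ red neighbors in $Q$. A set is
red-attached to $Q$ if its vertices are, uniformly.
\item $(P,Q)$ is \emph{almost blue} if $e_r(P,Q)=o(n^2)$. Otherwise, by averaging, a large subset of
$P$ is red-attached to $Q$.
\item $(P,Q)$ is a \emph{red near-biclique} if $P$ and $Q$ are disjoint and large, and
$e_r(P,Q)=|P||Q|-o(n^2)$.
\item A cycle is \emph{long} if its length is even, at most $2n-2$, and equal to $2n-o(n)$.
\end{itemize}

\subsection{Paths in near-bicliques}

\begin{lemma}\label{path}
Let $(P,Q)$ be a red near-biclique, and let each of two distinct vertices $u,v$ be red-attached to a
specified side of it. Let $\ell\ge3$ be odd if these sides coincide and even otherwise, with
$\lim\ell/n<2\min\{\mu(P),\mu(Q)\}$. Then there is a red $u,v$-path with exactly $\ell$ inner
vertices, all in $P\cup Q$ and all outside any prescribed set of size $o(n)$.
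\end{lemma}

\begin{proof}
Delete $o(n)$ vertices from $P\cup Q$, including $u$, $v$ and the prescribed set, so that each
remaining vertex is joined in red to almost all of the opposite side. Pick distinct red neighbors
$u'$ of $u$ and $v'$ of $v$ in the specified sides. Greedily grow a path on $\ell-2$ vertices from
$u'$, avoiding $v'$, and join its end to $v'$ through a common neighbor. This is possible because
$\Omega(n)$ vertices of each side stay unused.
\end{proof}

\begin{lemma}\label{extend}
If a long red cycle $C$ is vertex-disjoint from a red near-biclique $(P,Q)$, then $(V(C),P\cup Q)$ is
almost blue.
\end{lemma}

\begin{proof}
Otherwise a large subset of $V(C)$ is red-attached to one side, say $P$. Two of its vertices are
joined by an arc of $C$ of even length $d=O(1)$. By Lemma~\ref{path}, we can replace this arc by a
path with $2n-|V(C)|+d-1$ inner vertices, since this number is odd, at least $3$, and $o(n)$. The
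result is a red $C_{2n}$.
\end{proof}

Now let $(Q_1,Q_2)$ and $(Q_3,Q_4)$ be vertex-disjoint red near-bicliques with
\begin{equation}\label{room}
\min\{\mu(Q_1),\mu(Q_2)\}+\min\{\mu(Q_3),\mu(Q_4)\}>1.
\end{equation}
A \emph{red link} is a vertex that is red-attached to both $Q_i$ and $Q_k$ for some $i\in\{1,2\}$ and
$k\in\{3,4\}$. The link is \emph{even} or \emph{odd} according to the parity of $i+k$, and it may be
both.

\begin{lemma}\label{two}
In this situation the following hold.
\begin{enumerate}
\item[(a)] There is at most one red link of each parity, and $(Q_1\cup Q_2,Q_3\cup Q_4)$ is almost
blue.
\item[(b)] If $u\ne v$ are red links, then there is a red $C_{\ge2n}$, and no vertex other than $u,v$
is red-attached to both sides of one of the two near-bicliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\alpha,\beta>0$ with $\alpha+\beta=1$ that are smaller than the first and the second term of
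\eqref{room}, respectively. Let $u\ne v$ be links, with indices $(i,k)$ and $(i',k')$.
Lemma~\ref{path} joins them through the two near-bicliques by paths with $\ell$ and $\ell'$ inner
vertices, for any $\ell=2\alpha n+O(1)$ and $\ell'=2\beta n+O(1)$ with $\ell\equiv i+i'+1$ and
$\ell'\equiv k+k'+1\pmod2$. The resulting cycle has length $\ell+\ell'+2$. We can always make this at
least $2n$, and we can make it exactly $2n$ if $i+k\equiv i'+k'$.

Suppose a third vertex $w$ is red-attached to both $Q_1$ and $Q_2$, say. Replace the first path by a
$u,w$-path with three inner vertices followed by a $w,v$-path. The latter can have either parity, so
again we get a red $C_{2n}$.

Finally, if $e_r(Q_i,Q_k)=\Omega(n^2)$ with $i\le2<k$, then a large subset of $Q_i$ is red-attached
both to $Q_k$ and to $Q_{3-i}$. This gives many links of the same parity.
\end{proof}

\subsection{Hamiltonian cycles in bipartite graphs}

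We need only the bipartite form of the closure lemma.

\begin{lemma}[\cite{MM,BC}]\label{closure}
Let $H$ be bipartite with both sides of size $m\ge2$, and let $u,v$ lie on opposite sides with
$d_H(u)+d_H(v)>m$. If $H+uv$ is Hamiltonian, then so is $H$.
\end{lemma}

\begin{proof}
We may assume that $H$ has a Hamiltonian path $u_1v_1\dots u_mv_m$ with $u_1=u$ and $v_m=v$. For some
$i$, both $uv_i$ and $u_iv$ are edges of $H$. Add them to the path and delete $u_iv_i$.
\end{proof}

\begin{defn}
A pair $(A,B)$ of disjoint sets with $\mu(A)=\mu(B)=1$ is a \emph{red frame} if there are partitions
$A=A_1\cup\dots\cup A_5$ and $B=B_1\cup\dots\cup B_5$, with empty classes allowed, such that
\begin{enumerate}
\item[(F1)] for $j\ne k$, all but $o(n^2)$ pairs in $A_j\times B_k$ are red edges;
\item[(F2)] $\mu(A_j)+\mu(B_j)\le1$ for each $j$, and if equality holds with both terms positive,
then $e_r(A_j,B_j)=\Omega(n^2)$.
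\end{enumerate}
\end{defn}

For example, a red near-biclique $(A,B)$ with $\mu(A)=\mu(B)=1$ is a red frame: take $A_1=A$ and
$B_2=B$. A frame remains a frame if its sides are changed in $o(n)$ vertices and kept disjoint.

\begin{lemma}\label{frame}
Let $(A,B)$ be a red frame.
\begin{enumerate}
\item[(a)] Almost all of $A$ is red-attached to $B$, and almost all of $B$ is red-attached to $A$.
\item[(b)] There is a long red cycle $C$ with $V(C)\approx A\cup B$.
\item[(c)] If $A^*\subseteq V$ is red-attached to $B$ and $B^*\subseteq V$ is red-attached to $A$,
then $|A^*|<n$ or $|B^*|<n$ or $|A^*\cup B^*|<2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_j=\mu(A_j)$ and $b_j=\mu(B_j)$. By (F1), almost all vertices of $A_j$ have $(1-b_j)n-o(n)$ red
neighbors in $B\setminus B_j$, and almost all vertices of $B_j$ have $(1-a_j)n-o(n)$ red neighbors in
$A\setminus A_j$. Call these vertices \emph{typical}. Since $a_j+b_j\le1$, this gives (a). Next we
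prove:
\begin{equation}\label{ham}
\parbox{0.85\textwidth}{\em if $A'\approx A$ and $B'\approx B$ are disjoint, have the same size, and
are red-attached to each other, then the red bipartite graph between them is Hamiltonian.}
\end{equation}
As $(A',B')$ is a frame, we may write $A=A'$ and $B=B'$ while proving \eqref{ham}. Let $m=|A|$.
Starting from the red bipartite graph, keep joining vertices on opposite sides whose degree sum
exceeds $m$, and let $H$ be the final graph. By Lemma~\ref{closure} it suffices to show that $H$ is
complete bipartite.

Let $a_j,b_j>0$. If $a_j+b_j<1$, then each typical vertex of $A_j$ is adjacent in $H$ to each typical
vertex of $B_j$. The same is true if $a_j+b_j=1$. Indeed, by (F2), $\Omega(n)$ vertices of $A_j$ have
degree $(1-b_j)n+\Omega(n)$, so they are adjacent in $H$ to all typical vertices of $B_j$. The latter
then have $H$-degree $(1-a_j)n+\Omega(n)$, so they are adjacent to all typical vertices of $A_j$.

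Hence $H$ has $m^2-o(n^2)$ edges, and almost all its vertices have degree $m-o(n)$. Since the minimum
degree is $\Omega(n)$, these vertices are adjacent to the whole opposite side. So all degrees are
$m-o(n)$, and $H$ is complete bipartite. This proves \eqref{ham}, and (b) follows from (a).

Suppose (c) fails. By (a) we may add almost all of $A$ to $A^*$ and almost all of $B$ to $B^*$. Choose
$n$-element sets $A'\subseteq A^*$ and $B'\subseteq B^*$ with $A'\approx A$ and $B'\approx B$. They
share $o(n)$ vertices. As long as they share a vertex $v$, some $u\in A^*\cup B^*$ lies in neither of
them. Replace $v$ by $u$ in $A'$ if $u\in A^*$, and in $B'$ otherwise. After $o(n)$ steps the sets are
disjoint, and \eqref{ham} gives a red $C_{2n}$.
\end{proof}

\section{Setup of the proof of Theorem~\ref{main}}\label{setup}

\begin{defn}
A critical sequence is \emph{split} if, after relabeling the parts, there are disjoint sets
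$Q_1,Q_3\subseteq V_1$ and $Q_2,Q_4\subseteq V_2$ with $\mu(Q_i)=1$ for all $i$, such that $(Q_1,Q_2)$
and $(Q_3,Q_4)$ are near-bicliques of the same color.
\end{defn}

The theorem rests on two propositions. The first is proved in Section~\ref{split}, and the second in
Sections~\ref{cycleframe} and~\ref{completion}.

\begin{prop}\label{p1}
The graphs of a split critical sequence cannot all satisfy \eqref{c3}.
\end{prop}

\begin{prop}\label{p2}
Every critical sequence has a split subsequence.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} from the propositions]
If $s\ge6$, merge the two smallest parts by deleting the edges between them. At least $2N/3>2n-1$
vertices lie outside the new part, and at least five parts remain, so \eqref{c1}--\eqref{c3} persist.
Thus it is enough to consider graphs with at most five parts.

We claim that there is $n_0\ge2$ such that for $n>n_0$, every such graph that satisfies
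\eqref{c1}--\eqref{c3} and has a monochromatic $C_{2n-2}$ also has a monochromatic $C_{2n}$. If not,
take counterexamples for infinitely many $n$. In each, shrink every part with more than $2n$ vertices
to exactly $2n$ vertices, keeping the $C_{2n-2}$. Condition \eqref{c2} persists, since the complement
of a part is either unchanged or contains a part of size $2n$. If any vertex was deleted, then at
least $2n+(2n-1)$ vertices remain, so \eqref{c1} and \eqref{c3} persist too. We obtain a critical
sequence satisfying \eqref{c3}, contrary to Propositions~\ref{p1} and~\ref{p2}.

Now let $n$ be large in terms of $n_0$. By \eqref{c2}, $n_1\ge n_2\ge(2n-1)/4$. Fix $2n_0-1$ vertices
in the largest part. By the pigeonhole principle, $n_0$ vertices of the second part send the same
pattern of colors to them. This gives a monochromatic $K_{n_0,n_0}$, and so a monochromatic
$C_{2n_0}$. Conditions \eqref{c1}--\eqref{c3} remain true when $n$ is decreased, so the claim gives a
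monochromatic $C_{2k}$ for $k=n_0+1,\dots,n$ in turn.
\end{proof}

\section{Dealing with split colorings}\label{split}

Suppose the sequence is split, with $(Q_1,Q_2)$ and $(Q_3,Q_4)$ red, say. By Lemma~\ref{two}(a),
$(Q_2,Q_3)$ and $(Q_4,Q_1)$ are blue near-bicliques, so Lemma~\ref{two} applies to them as well. Thus
there are four kinds of links (red or blue, even or odd), and at most one vertex of each kind. For a
vertex $v$ outside the part containing $Q_i$, let $f_v(i)$ be a most frequent color on the edges from
$v$ to $Q_i$. Then $v$ is attached to $Q_i$ in that color.

\begin{lemma}\label{links}
In a split sequence the following hold.
\begin{enumerate}
\item[(a)] At most two vertices lie outside $V_1\cup V_2$, and each of them is a link.
\item[(b)] If $V=U_1\cup U_2$ is a partition with $U_j\supseteq V_j$ and $|U_j|\ge2n-1$ for $j=1,2$,
then each $U_j$ has exactly $2n-1$ vertices and contains a link.
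\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $v\notin V_1\cup V_2$ is of one of four types.
\begin{enumerate}
\item $f_v$ takes some color at least three times. Then $v$ is both an even and an odd link in that
color.
\item $f_v(1)=f_v(3)\ne f_v(2)=f_v(4)$. Then $v$ is an even link in both colors.
\item $f_v(2)=f_v(3)\ne f_v(4)=f_v(1)$. Then $v$ is an odd red link.
\item $f_v(1)=f_v(2)\ne f_v(3)=f_v(4)$. Then $v$ is an odd blue link, and it is red-attached to both
sides of one of the red near-bicliques.
\end{enumerate}
Suppose there are three such vertices. No two of them are links of the same kind, so one has type 3,
one has type 4, and the remaining one, not being an odd link, has type 2. This contradicts
Lemma~\ref{two}(b) for red.

(b) Call $Q_i$ \emph{rich} in a color $c$ if $f_v(i)=c$ for at least $n$ vertices $v$ of the class
$U_j$ that does not contain $Q_i$. Each $Q_i$ is rich in some color. By Lemma~\ref{frame}(c), none of
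our four near-bicliques has both sides rich in its own color. If $Q_2$ were rich in red and $Q_4$ in
blue, then $Q_1$ would be rich in neither color. If $Q_2$ were rich in blue and $Q_4$ in red, the same
would hold for $Q_3$. So there is a color in which neither $Q_2$ nor $Q_4$ is rich. Then at least
$|U_1|-2(n-1)\ge1$ vertices of $U_1$ are even links in the other color. There is at most one such
link, so $|U_1|=2n-1$. The argument for $U_2$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Suppose \eqref{c3} holds. Then $N\ge4n-1$ by Lemma~\ref{links}(a). By \eqref{c2}, both $|V_1|$ and
$|V_2|$ are at most $N-(2n-1)$. So the remaining vertices can be distributed to give a partition as in
Lemma~\ref{links}(b). But then $N=4n-2$.
\end{proof}

\section{From a red cycle to a blue frame}\label{cycleframe}

In this section and the next we suppose, for a contradiction, that our critical sequence has no split
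subsequence.

\begin{defn}
Let $C$ be a long red cycle and $W=V\setminus V(C)$. A set $X\subseteq V(C)$ is \emph{free} if $(X,W)$
is almost blue and, in addition, either $\mu(X)>1$, or $\mu(X)=1$ and $(X,X)$ is almost blue.
\end{defn}

\subsection{Finding a free set}

\begin{lemma}\label{free}
Every red cycle $C$ of length $2n-2$ has a free set.
\end{lemma}

\begin{proof}
Write $c^-$ and $c^+$ for the predecessor and successor of $c$ on an oriented cycle. For any oriented
red $C_{2n-2}$ and any two distinct vertices $u,v$ outside it,
\begin{equation}\label{cross}
\text{\em at most one vertex $c$ of the cycle has both $uc$ and $vc^+$ red.}
\end{equation}
Indeed, given two such vertices $c,d$, replacing the edges $cc^+$ and $dd^+$ by the paths $cud$ and
$c^+vd^+$ gives a red $C_{2n}$.

Let $Z$ be the set of vertices of $C$ with at least $n^{2/3}$ red neighbors in $W$, and let
$X=V(C)\setminus Z$. Clearly $(X,W)$ is almost blue. Let $m_X$ and $m_Z$ count the edges of $C$ inside
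$X$ and inside $Z$. For each edge $cc^+$ inside $Z$ there are $\Omega(n^{4/3})$ ordered pairs $(u,v)$
of distinct vertices of $W$ with $uc$ and $vc^+$ red. By \eqref{cross} no pair occurs twice, so
$m_Z=O(n^{2/3})$. Counting degrees on $C$ gives $|X|-|Z|=m_X-m_Z$, and hence $\mu(X)\ge1$.

If $\mu(X)>1$, we are done. Otherwise $m_X=o(n)$, so the set $Y=\{y\in X: y^-,y^+\in Z\}$ satisfies
$Y\approx X$. Say that an ordered pair $(u,v)$ of distinct vertices of $W$ \emph{serves} $y\in Y$ if
$uy^-$ and $vy^+$ are red. Each $y\in Y$ is served by $\Omega(n^{4/3})$ pairs. So for all but
$O(n^{2/3})$ vertices $y\in Y$, some pair $(u,v)$ serves both $y$ and another vertex $z\in Y$.

Fix such $y,z,u,v$. Replacing the paths $y^-yy^+$ and $z^-zz^+$ by $y^-uz^-$ and $y^+vz^+$ gives a red
cycle $C'$ of length $2n-2$ that avoids $y$. Each vertex of $Y\setminus\{y,z\}$ has the same two
neighbors on $C'$ as on $C$. Orient $C'$, and consider the successors on $C'$ of the red neighbors of
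$y$ in $Y\setminus\{z\}$. They lie in $Z$, so each has at least $n^{2/3}-2$ red neighbors in
$W\setminus\{u,v\}$. By \eqref{cross} applied to $C'$, these neighborhoods are disjoint. Thus $y$ has
$O(n^{1/3})$ red neighbors in $Y$. It follows that $(X,X)$ is almost blue.
\end{proof}

\subsection{Finding a frame}

\begin{lemma}\label{build}
Let $C$ be a long red cycle and $W=V\setminus V(C)$. Let $X$ be a free set, where we require $X=V(C)$
if $V(C)$ is free. Let $A\subseteq X$ be any set with $\mu(A\cap V_j)=\mu(X\cap V_j)/\mu(X)$ for all
$j$. Then one of the following holds:
\begin{enumerate}
\item[(i)] there is $B\subseteq W$ such that $(A,B)$ is a blue frame and almost all of $X$ is
blue-attached to $B$;
\item[(ii)] $\mu(X)=1$, and there is a blue frame each side of which contains a large subset of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_j,w_j,a_j$ be the values of $\mu$ on $X\cap V_j$, $W\cap V_j$ and $A\cap V_j$, and let
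$w=\mu(W)$. Then $\sum_ja_j=1$, and $w\ge1$ by \eqref{c1}. A part contains at most half of $C$, so
$a_j\le x_j\le1$. By \eqref{c2},
\begin{equation}\label{hall}
w-w_j\ge2-\mu(V(C)\setminus V_j)=\mu(V(C)\cap V_j)\ge x_j.
\end{equation}
Put $t_j=\min\{w_j,1-a_j\}$, $t=\sum_jt_j$ and $J=\{j:w_j\ge1-a_j\}$. Then $t\ge1$, because
\begin{equation}\label{t}
t\ge\begin{cases}
w&\text{if }J=\emptyset,\\
1-a_j+x_j&\text{if }J=\{j\}\text{ (by \eqref{hall})},\\
2-a_j-a_k+\sum_{l\ne j,k}t_l&\text{if $j,k\in J$ are distinct.}
\end{cases}
\end{equation}
Let $b_j=t_j/t$, and choose $B\subseteq W$ with $\mu(B\cap V_j)=b_j$ for all $j$. Then $\mu(B)=1$ and
$a_j+b_j\le1$. If $x_j>0$, then $b_j<1$. So almost all of $X$ is blue-attached to $B$. The partitions
of $A$ and $B$ induced by the parts now give (i), unless for some $j$, say $j=1$,
\[
a_1,b_1>0\quad\text{and}\quad a_1+b_1=1.
\]
Assume this. Then $t=1$ and $1\in J$.

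\medskip
\textbf{Case 1:} $\mu(X)>1$. Here $x_1>a_1$, so by \eqref{t} the set $J$ has a second element, say
$2$. Moreover $a_1+a_2=1$, and $t_l=0$ for $l\ge3$. Thus $x_1,x_2>0$, and $x_l=w_l=0$ for $l\ge3$. By
\eqref{hall}, $w_2\ge x_1$ and $w_1\ge x_2$. Hence $(X\cap V_1,W\cap V_2)$ and $(W\cap V_1,X\cap V_2)$
are blue near-bicliques that satisfy \eqref{room}. By Lemma~\ref{two}(a), $(W\cap V_1,W\cap V_2)$ is a
red near-biclique. By Lemma~\ref{extend}, $V(C)$ is free. So $X=V(C)$, $x_1=x_2=1$ and $w_1,w_2\ge1$.
The two blue near-bicliques now show that the sequence is split, a contradiction.

\medskip
\textbf{Case 2:} $\mu(X)=1$. Here $V(C)$ is not free. So by Lemma~\ref{extend}, the large sets
$W\cap V_1$ and $W\setminus V_1$ do not form a red near-biclique. Hence
$e_b(W\cap V_1,W\cap V_k)=\Omega(n^2)$ for some $k\ne1$. We have $b_k>0$, since $w_k>0$ and
$a_k\le1-a_1<1$. Averaging over the choices of $B$, we may assume that
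$e_b(B\cap V_1,B\setminus V_1)=\Omega(n^2)$. Also $e_b(A\cap V_1,A\setminus V_1)=\Omega(n^2)$, because
$(X,X)$ is almost blue. Regroup $A\cup B$ into the two sides
\[
(A\cap V_1)\cup(B\cap V_1)\qquad\text{and}\qquad(A\setminus V_1)\cup(B\setminus V_1).
\]
Both have $\mu=1$. The displayed partitions satisfy (F1) for blue because $(X,W)$ is almost blue, and
we have just checked (F2). So (ii) holds.
\end{proof}

\section{Completion of the proof of Theorem~\ref{main}}\label{completion}

\subsection{Thin sets}

Call a set $Q$ \emph{red-thin} if all but at most $n-1$ vertices of $G$ have $o(n)$ red neighbors in
$Q$. Subsets of red-thin sets are red-thin. If $Q$ is not red-thin, then the $n$-th largest red degree
into $Q$ is $\Omega(n)$, so some set of $n$ vertices is red-attached to $Q$. The next lemma is where
the exact bounds \eqref{c1} and \eqref{c2} enter.

\begin{lemma}\label{thin}
The following hold.
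\begin{enumerate}
\item[(a)] No large set is both red-thin and blue-thin.
\item[(b)] If $(P,Q)$ is a red frame and $Q$ is red-thin, then $(Q,V\setminus P)$ is almost blue.
\item[(c)] Every red frame has a red-thin side.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that the set lies in one part. All but at most $2n-2$ vertices would have only
$o(n)$ neighbors in it, contrary to \eqref{c2}.

(b) By Lemma~\ref{frame}(a), the set $S$ of at most $n-1$ exceptional vertices contains almost all of
$P$. So $S\approx P$, and the claim follows.

(c) Let $(P,Q)$ be a red frame with no red-thin side. Then some $n$ vertices are red-attached to $P$,
and some $n$ vertices are red-attached to $Q$. If a set of $2n$ vertices were red-attached to
$P\cup Q$, we could add each of its vertices to one of these two sets and contradict
Lemma~\ref{frame}(c). Hence there is a set $T$ with $|V\setminus T|\le2n-1$ whose vertices have $o(n)$
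red neighbors in $P\cup Q$. By \eqref{c1}, $|T|\ge n$. By Lemma~\ref{frame}(a),
$V\setminus T\approx P\cup Q$.

Take a long red cycle $C$ with $V(C)\approx P\cup Q$. Since $V\setminus V(C)\approx T$, the set $V(C)$
is free. Lemma~\ref{build} gives a blue frame $(A,B)$ as in (i), with $A\subseteq V(C)$ and
$\mu(A\cap V_j)\le1/2$ for all $j$. Each vertex of $T$ has at least $n/2-o(n)$ neighbors in $A$, and
only $o(n)$ of them are red neighbors. So $T$ is blue-attached to $A$, while almost all of $V(C)$ is
blue-attached to $B$. These two sets have at least $n$ vertices each and $N-o(n)>2n$ vertices
together. This contradicts Lemma~\ref{frame}(c).
\end{proof}

\begin{lemma}\label{step}
Let $(P,Q)$ be a red frame in which $Q$ is red-thin. Then there is a blue-thin set $R$, disjoint from
$P\cup Q$, such that $(Q,R)$ is a blue frame.
\end{lemma}

\begin{proof}
Take a long red cycle $C$ with $V(C)\approx P\cup Q$. By Lemma~\ref{thin}(b), $Q\cap V(C)$ is free.
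Let $X=V(C)$ if this set is free, and $X=Q\cap V(C)$ otherwise. Apply Lemma~\ref{build}, choosing $A$
so that $A\cap Q$ is large.

By Lemma~\ref{thin}(c), the resulting blue frame has a blue-thin side. By Lemma~\ref{thin}(a), that
side contains no large subset of $Q$. So outcome (i) holds and $B$ is blue-thin. Almost all of $X$ is
blue-attached to $B$, which forces $\mu(X)=1$. Therefore $A\approx X\approx Q$, and we take
$R=B\setminus(P\cup Q)\approx B$.
\end{proof}

\subsection{Proof of Proposition~\ref{p2}}

Lemmas~\ref{free} and~\ref{build}, applied to a monochromatic $C_{2n-2}$, give a frame $(Q_0,Q_1)$.
By symmetry and Lemma~\ref{thin}(c), we may assume that the frame is red and $Q_1$ is red-thin. Four
applications of Lemma~\ref{step} give sets $Q_2,\dots,Q_5$ such that, for $1\le i\le5$,
\[
(Q_{i-1},Q_i)\text{ is a frame and $Q_i$ is thin, in red for odd $i$ and in blue for even $i$.}
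\]
Any three consecutive sets are disjoint. By Lemma~\ref{thin}(a), $Q_1\cap Q_4$ and $Q_2\cap Q_5$ have
$o(n)$ vertices. Removing these vertices, we may assume that both intersections are empty.

By Lemma~\ref{thin}(b), the pairs $(Q_1,Q_2)$, $(Q_3,Q_4)$ and $(Q_3,Q_1)$ are almost blue. Take a long
blue cycle on almost all of $Q_1\cup Q_2$, as constructed in Lemma~\ref{frame}(b). Suppose that
$Q_3\cap V_j$ is large. Then $Q_4\setminus V_j$ is large by Lemma~\ref{frame}(a). So
$(Q_3\cap V_j,Q_4\setminus V_j)$ is a blue near-biclique disjoint from the cycle, and
Lemma~\ref{extend} gives $e_b(Q_1,Q_3\cap V_j)=o(n^2)$. Thus $G$ has only $o(n^2)$ edges of either
color between $Q_1$ and $Q_3$. This means that almost all of $Q_1\cup Q_3$ lies in one part.

The same argument, with the indices raised by one and the colors exchanged, shows that almost all of
$Q_2\cup Q_4$ lies in one part. The two parts differ, since $(Q_1,Q_2)$ is a frame. After removing
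$o(n)$ vertices, $(Q_1,Q_2)$ and $(Q_3,Q_4)$ are blue near-bicliques which show that the sequence is
split. This contradiction proves Proposition~\ref{p2}, and with it Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{others} on monochromatic $P_{2n}$, $C_{\ge2n}$ and $P_{2n+1}$}\label{last}

Suppose that one of the three statements has counterexamples for infinitely many $n$. Passing to a
subsequence, we may assume that they all fall under the same one of the following two cases.

\subsection{The case of no monochromatic $C_{2n}$}

By Theorem~\ref{main}, $N-n_1-n_2\le2$ and $N\le4n-2$. In particular $s\le4$. By \eqref{c2},
\[
N=(N-n_1)+(N-n_2)-(N-n_1-n_2)\ge4n-4,
\]
so Theorem~\ref{main} with $n-1$ in place of $n$ gives a monochromatic $C_{2n-2}$. The sequence is
therefore critical, and by Proposition~\ref{p2} we may assume that it is split.

Lemma~\ref{links} provides a link: use its part (a) if $s\ge3$, and its part (b) if $s=2$. By
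Lemma~\ref{path}, the link starts a path with more than $n$ edges into each of the two near-bicliques
of its color. This gives a monochromatic $P_{2n+1}$, as required for statements (a) and (c).

For statement (b), the hypotheses give $n_1=N-n_1=2n-1$. So $N+n_1=6n-3$, and hence $N-n_1-n_2=2$. The
two vertices outside the two largest parts are links. Lemma~\ref{links}(b), applied to the largest
part and its complement, gives a third link in the largest part. Two of the three have the same color,
and Lemma~\ref{two}(b) gives a monochromatic $C_{\ge2n}$.

\subsection{The case of a monochromatic $C_{2n}$}

Only statement (c) needs proof. Let $C$ be a red $C_{2n}$ and $W=V\setminus V(C)$, so that $|W|\ge n$.
A red edge between $C$ and $W$ gives a red $P_{2n+1}$. So all these edges are blue, and it suffices to
find a $P_{2n+1}$ among them. If $s=2$, they contain $K_{n+1,n}$, and we are done.

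Let $s\ge3$. Each part contains at most $n$ vertices of $C$. Call it \emph{full} if it contains exactly
$n$. List $n$ vertices $w_1,\dots,w_n$ of $W$, part by part, so that they do not all lie in one full
part and no two consecutive ones lie in different full parts. This is possible. If exactly one part is
full, then \eqref{c2} provides a vertex of $W$ outside it. If two parts are full, then a third part
lies in $W$; we include a vertex from it and list the full parts first and last.

Put $w_0=w_1$ and $w_{n+1}=w_n$. For $0\le i\le n$, let $S_i$ be the set of common neighbors of $w_i$
and $w_{i+1}$ on $C$. Each $S_i$ is nonempty. If $|I|\ge2$, then at most one part meets
$\{w_i,w_{i+1}\}$ for all $i\in I$, and $\bigcup_{i\in I}S_i$ contains every vertex of $C$ outside that
part. So the union has at least $n$ vertices. If $|I|=n+1$, then such a part contains all the $w_i$ and
is not full, so the union has at least $n+1$ vertices. By Hall's theorem there are distinct vertices
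$c_i\in S_i$, and $c_0w_1c_1\dots w_nc_n$ is a blue $P_{2n+1}$.\qed

\end{document}
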